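# A Pauli limit for the spin-imbalanced Fermi gas at unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinant Monte Carlo calculations of the critical temperature of the unitary Fermi gas reach imbalances $h=\Delta\mu/\varepsilon_F\lesssim0.2$. We prove bounds that hold at every imbalance. There are universal constants $h_*$ and $C_*$ such that $T_c(h)=0$ for $h>h_*$, and $T_c\le C_*\varepsilon_F/\ln[2/(1-P)]$ at polarisation $P$. Beyond these bounds the pair correlation function decays exponentially, which excludes both uniform and spatially modulated condensates. The results concern the full Fermi-Hubbard Hamiltonian and are uniform in the continuum limit. The constants are not evaluated.

## I. Introduction

A dilute gas of two fermion species with infinite scattering length becomes superfluid at a sizeable fraction of its Fermi temperature. A difference $\Delta\mu$ between the two chemical potentials works against pairing. Chandrasekhar and Clogston [1] argued that superfluidity disappears altogether above a finite $\Delta\mu$, the Pauli limit, although pairs with nonzero momentum may postpone this point [2]. Their argument compares mean-field energies and is uncontrolled at unitarity.

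Goulko and Wingate [3] obtained $T_c=0.171(5)\varepsilon_F$ by determinant Monte Carlo, together with the statistical bound $T_c(h)-T_c(0)>-0.5\varepsilon_Fh^2$ from data at $h\lesssim0.2$. Other balanced values of $T_c/\varepsilon_F$ are $0.152(7)$ and $0.16(1)$ from simulations [4, 5] and $0.167(13)$ from experiment [6]. Larger imbalances have been studied experimentally [7], with the functional renormalisation group [8], with Luttinger-Ward theory [9] and, in the normal phase, with complex Langevin simulations [10].

Less has been proved. Freiji, Hainzl and Seiringer [11] bounded the imbalanced critical temperature within the BCS approximation. Goto [12] showed that the unitary gas is stable for all particle numbers. Closest to our method is the work of Grover [13], who combined world lines with Hölder's inequality to prove charge and spin gaps in Hubbard models; a related argument for bosons appears in [14]. The conditions in [13] require an energy of the order of the bandwidth, which is infinite in units of $\varepsilon_F$ in the continuum limit.

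Here we prove that the unitary gas has a finite Pauli limit, valid at all temperatures. To our knowledge this has not been shown before. The result extends the constraints on $T_c(h)$ to arbitrary imbalance. It does not sharpen the numerical value of $T_c(0)$ or the curvature bound of [3].

Section II introduces the model and a stability bound. Section III defines the order parameter and the world-line representation. Section IV contains the two new estimates that make the argument uniform in the lattice spacing. The results are stated and proved in Sec. V.

## II. The lattice model and its stability

We work on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^3$, with $L$ a power of two and $\hbar=k_B=2m=1$. Distances are measured in the maximum norm, and $x\sim y$ denotes nearest neighbours. The kinetic energy $\epsilon$ has dispersion $\epsilon_k=2\sum_j(1-\cos k_j)$, so that $4k^2/\pi^2\le\epsilon_k\le k^2$.

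For a one-particle operator $a$ put $d\Gamma_\sigma(a)=\sum_{xy}a_{xy}c^\dagger_{x\sigma}c_{y\sigma}$. Functions on $\Lambda$ act by multiplication, and $N_\sigma(X)=d\Gamma_\sigma(1_X)$. The Hamiltonian is

$$
H=\sum_\sigma d\Gamma_\sigma(\epsilon-\mu_\sigma)-g\sum_x n_{x\uparrow}n_{x\downarrow},\qquad 0\le g\le g_c,\qquad \frac2{g_c}=\int_k\frac1{\epsilon_k},
\tag{1}
$$

where $\int_k=\int_{[-\pi,\pi]^3}d^3k/(2\pi)^3$. Unitarity is $g=g_c\approx7.914$. We write $Z=\mathrm{Tr}\,e^{-\beta H}$ and $T=1/\beta$.

Throughout, $\ell\ge2$ is a power of two, and $L$ is large enough depending only on $\ell$. The letters $C,c$ denote positive constants independent of $g,\ell,L,T$ and $\mu_\sigma$. Confining particles to a set of sites means compressing $H$ to the corresponding subspace. By the min-max principle this can only lower a partition function.

We need a form of stability [12] that leaves enough kinetic energy to control the entropy.

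**Lemma 1.** *Let $T\le\ell^{-2}$ and $\mu_\uparrow,\mu_\downarrow\le u\ell^{-2}$ with $u$ real. If all particles are confined to $D\subset\Lambda$, their partition function obeys*

$$
T\ln Z_D\le Ce^u\ell^{-5}|D|.
\tag{2}
$$

*The same bound holds for one free species with dispersion $\epsilon/2$.*

*Proof.* Put $\tilde\epsilon=\alpha\ell^{-3/2}\epsilon^{1/4}$ with $0<\alpha\le1/2$, and $E=\epsilon+\ell^{-2}-\tilde\epsilon$. Since $\tilde\epsilon\le\alpha\max(\epsilon,\ell^{-2})$, we have $E\ge(\epsilon+\ell^{-2})/2$. Then

$$
\int_k\Big(\frac1E-\frac1{\epsilon+\ell^{-2}}\Big)\le\int_k\frac{2\tilde\epsilon}{(\epsilon+\ell^{-2})^2}\le\frac{C\alpha}{\ell},
\qquad
\int_k\Big(\frac1\epsilon-\frac1{\epsilon+\ell^{-2}}\Big)\ge\frac1{4\pi^2\ell}.
$$

The second bound uses only $|k|\le1/\ell$. Fix $\alpha$ so small that $\int_kE^{-1}<2/g_c$ for every $\ell$. For large $L$ this gives $I_L:=L^{-3}\sum_kE_k^{-1}\le2/g_c$.

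Let $c_\sigma(\varphi)=\sum_y\varphi(y)c_{y\sigma}$, an operator of norm $\|\varphi\|$. For a state $\psi$ consider the vector-valued entire function

$$
\Psi(z)=\big(c_\uparrow(E^{z/2}\delta_x)\,c_\downarrow(E^{-z/2}\delta_x)\,\psi\big)_{x\in\Lambda}.
$$

It is bounded on the strip $|\mathrm{Re}\,z|\le1$. On $\mathrm{Re}\,z=1$, estimating $c_\downarrow$ by its norm gives $\|\Psi\|^2\le I_L\langle d\Gamma_\uparrow(E)\rangle$. On $\mathrm{Re}\,z=-1$ the same holds with the spins exchanged. The three-lines theorem yields

$$
\sum_x\langle n_{x\uparrow}n_{x\downarrow}\rangle=\|\Psi(0)\|^2\le\frac{I_L}2\sum_\sigma\langle d\Gamma_\sigma(E)\rangle .
$$

Hence $H\ge\sum_\sigma d\Gamma_\sigma(\tilde\epsilon-\ell^{-2}-\mu_\sigma)$.

The function $T\ln(1+e^{-x/T})$ is convex in $x$ and increasing in $T$, so it is at most $\ell^{-2}e^{-\ell^2x}$. Jensen's inequality for the compression to $D$ gives

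$$
T\ln Z_D\le2|D|\,\ell^{-2}e^{u+1}L^{-3}\sum_ke^{-\alpha(\ell^2\epsilon_k)^{1/4}},
$$

which implies (2). The last claim follows from $\epsilon/2\ge\tilde\epsilon-\ell^{-2}$. ∎

## III. Order parameter and minority world lines

With $b_x=c_{x\uparrow}c_{x\downarrow}$, the pair correlation function is

$$
G_2(xt;x't')=\langle\mathbf T\,b_x(t)b^\dagger_{x'}(t')\rangle ,
$$

where $t$ is imaginary time. In [3, 4] the transition is located with the quantity

$$
R(L,T)=L^{1+\eta}(\beta L^3)^{-2}\sum_{x,x'}\int_0^\beta\!dt\int_0^\beta\!dt'\,G_2,\qquad\eta\approx0.038 .
$$

We call the gas *normal* if $G_2$ decays exponentially in $|x-x'|$, uniformly in $t,t'$ and large $L$. In that case $R=O(L^{\eta-2})$, and the pair susceptibility is bounded at every momentum. There is then neither a uniform nor a Fulde-Ferrell-Larkin-Ovchinnikov condensate.

Expand a thermal trace in the hopping of the $\downarrow$ particles. The rest of $H$ commutes with every $n_{x\downarrow}$. In finite volume we therefore obtain an absolutely convergent sum over histories of the $\downarrow$ occupation numbers. A history changes by nearest-neighbour jumps and at inserted operators.

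We write $[\![\varphi]\!]$ for this sum with each history multiplied by a functional $\varphi$. Three kinds of factor have a simple operator meaning:

- The factor $\exp[-\int d\Gamma_\downarrow(V)\,dt]$ adds the potential $V$ to $H$.
- Requiring a set to be empty during a time interval compresses $H$ during that interval.
- Prescribing a jump inserts the corresponding hopping operator.

The weights of the histories are not positive. We estimate them only after resummation, using Hölder's inequality as in [13].

**Lemma 2.** *Let $H(t)$ be piecewise continuous, not necessarily Hermitian, and act on piecewise constant subspaces $\mathcal H_t$. For operators $B_j$ inserted at fixed times,*

$$
\Big|\mathrm{Tr}\,\mathbf T\Big[e^{-\int_0^\beta H(t)dt}\prod_jB_j\Big]\Big|
\le\prod_j\|B_j\|\,\exp\Big[T\int_0^\beta\ln\mathrm{Tr}_{\mathcal H_t}e^{-\beta\,\mathrm{Re}H(t)}\,dt\Big].
$$

*The propagator includes the projections onto $\mathcal H_t$, and $\mathrm{Re}H=(H+H^\dagger)/2$.*

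*Proof.* Divide time into steps $\Delta t_i$. Apply Hölder's inequality with Schatten exponents $\beta/\Delta t_i$ for the steps and $\infty$ for the $B_j$. Use $\|e^M\|_p\le\|e^{\mathrm{Re}M}\|_p$, valid for every matrix $M$ [15, Theorem IX.3.1], and let the steps shrink to zero. ∎

## IV. A space-time expansion

In this section $\max(\mu_\uparrow,T)\le\ell^{-2}$. We tile $\Lambda$ by cubes of side $\ell$, called *blocks*. For a union of blocks $X$, let $X^+$ be the set of sites within distance $\ell$ of $X$.

### A. Free energy of an enclosed region

Suppose that a region is surrounded by a collar containing no $\downarrow$ particles. The majority Fermi sea still connects it to the interacting gas outside. The next lemma shows that the cost of this region is nevertheless local.

**Lemma 3.** *Let $X$ consist of $m$ blocks and let $\mu_\downarrow+\gamma\le0$. Let $H_X$ be the compression of $H-\gamma N_\downarrow(X)$ to states with no $\downarrow$ particle in $X^+\setminus X$. Then*

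$$
T\ln\mathrm{Tr}\,e^{-\beta H_X}\le T\ln Z+C_0\,m\,\ell^{-2},
\tag{3}
$$

*where $C_0$ is an absolute constant. In particular it does not depend on $\gamma$.*

*Proof.* Put $O=\Lambda\setminus X^+$, $d(x)=\mathrm{dist}(x,O)$ and $\varrho=\ell/2$, with $d=\infty$ if $O$ is empty. Define a partition of unity $\chi=(\chi_1,\chi_2,\chi_3)$ by

$$
\chi=\begin{cases}
(\cos\theta,\ \sin\theta,\ 0),&\theta=\frac\pi2(d/\varrho)^3,&d\le\varrho,\\[2pt]
(0,\ \cos\theta,\ \sin\theta),&\theta=\frac\pi2\min(1,d/\varrho-1),&d\ge\varrho .
\end{cases}
$$

Thus $\chi_1=1$ on $O$, $\chi_3=1$ on $X$, and $\chi_2,\chi_3$ are supported in $X^+$. The IMS localisation formula [16] reads, on the lattice,

$$
\epsilon\ge\sum_i\chi_i\epsilon\chi_i-W,\qquad W(x)=\frac12\sum_{y\sim x}|\chi(x)-\chi(y)|^2 .
$$

We claim that the error can be charged to the last two components:

$$
W\le\tfrac12\chi_2\epsilon\chi_2+C\ell^{-2}(\chi_2^2+\chi_3^2)+Y,\qquad Y\ge0,\quad\mathrm{tr}\,Y\le Cm\ell^{-2}.
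\tag{4}
$$

Where $d>\varrho$ we have $W\le C\ell^{-2}$ and $\chi_2^2+\chi_3^2=1$, so the second term suffices. Where $d\le\varrho$ we have $W\le C(d+1)^4\ell^{-6}$. On $O$, the function $W$ vanishes except at the at most $Cm\ell^3$ neighbours of $X^+$. This part has trace at most $Cm\ell^{-3}$ and is included in $Y$.

There remain the layers $D_j=\{2^{j-1}<d\le2^j\}$ with $1\le2^j\le\varrho$. Since $(d/\varrho)^3\le\chi_2\le\frac\pi2(d/\varrho)^3$ there,

$$
W\le C_14^{-j}\chi_2^2,\qquad\chi_2^2\le C(2^j/\ell)^6\qquad\text{on }D_j .
$$

Fix an integer $q\ge1$ with $C_14^{-q}\le2$. The set $O$ is a union of blocks, so $D_j$ is a union of dyadic cubes $B$ of side $r_j=\max(1,2^{j-q})$. There are at most $Cm(\ell/2^j)^3$ of them. If $e_B$ is the normalised constant function on $B$, the discrete Poincaré inequality gives

$$
\sum_{x\in B}|v(x)|^2\le|\langle e_B,v\rangle|^2+\frac{r_j^2}4\sum_{\text{bonds }xy\subset B}|v(x)-v(y)|^2 .
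$$

The last sum is empty when $r_j=1$.

Apply this to $v=\chi_2\psi$, multiply by $C_14^{-j}$ and sum over all cubes. The gradient terms add up to at most $\frac12\langle\psi,\chi_2\epsilon\chi_2\psi\rangle$. The other terms define the positive operator $\sum_jC_14^{-j}\sum_B\chi_2|e_B\rangle\langle e_B|\chi_2$. Its trace is at most

$$
Cm\sum_{2^j\le\varrho}4^{-j}(\ell/2^j)^3(2^j/\ell)^6\le Cm\ell^{-2}.
$$

This proves (4).

Now embed the system isometrically into three independent systems, living on $\Lambda$, $X^+$ and $X^+$. An $\uparrow$ wave function is mapped to $(\chi_1\psi,\chi_2\psi,\chi_3\psi)$ and a $\downarrow$ wave function to $(1_O\psi,0,1_X\psi)$. Let $\Gamma$ be the induced isometry of Fock spaces.

There is no $\downarrow$ hopping between $O$ and $X$. The interaction acts only on $O\cup X$, where $\chi_1$ or $\chi_3$ equals one, so it is reproduced exactly. Using (4) and $d\Gamma_\uparrow(Y)\le\mathrm{tr}\,Y$, we find

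$$
H_X\ge\Gamma^\dagger\big(H^{(1)}+H^{(2)}+H^{(3)}\big)\Gamma-Cm\ell^{-2}.
$$

Here $H^{(1)}$ is exactly $H$. The operator $H^{(2)}$ describes one free species on $X^+$ with dispersion $\epsilon/2$, and $H^{(3)}$ is the model (1) confined to $X^+$. The chemical potentials in these last two systems are at most $C\ell^{-2}$.

The min-max principle bounds the trace by the product of the three partition functions, times $e^{C\beta m\ell^{-2}}$. Lemma 1 with $|X^+|\le27m\ell^3$ gives (3). ∎

### B. Weights of clusters

Divide the time circle into $n=\lfloor\beta/\ell^2\rfloor$ slices of length $\tau=\beta/n\in[\ell^2,2\ell^2)$. A *cell* $c=Q\times I$ is a block times a slice. Cells that touch, even at a corner, are neighbours. Each cell has at most 80 neighbours.

We consider traces with one of two types of insertion:

- **(i)** Two operators $O_1,O_2$ of norm at most one, each acting within a single block. The operator $O_1$ changes $N_\downarrow$ by a fixed nonzero amount.
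- **(ii)** The number operator $N_\downarrow(Q_1)$ of a block.

Shift the slices so that the insertion times lie in their interiors. Let $c_1,c_2$ be the cells containing the insertions, with $c_2=c_1$ in case (ii).

We shall forbid $\downarrow$ particles from entering certain cells. A bare wall is too singular for this purpose, because the hopping rate diverges in physical units. We therefore surround each wall by an inverse-square barrier. For $c=Q\times I$, $\varrho=\ell/2$ and $0\le s\le\varrho$, put

$$
d(x)=\mathrm{dist}(x,Q),\qquad r_s=\max(d,1)+s,\qquad V_s=10^3\,[r_s^{-2}-\varrho^{-2}]_+ .
$$

Note that $V_\varrho=0$. Let $\mathbb 1_c$ indicate that no $\downarrow$ particle visits $Q$ during $I$, and define

$$
k_c=\mathbb 1_c\,\exp\Big[-\int_Id\Gamma_\downarrow(V_0)\,dt\Big].
$$

Insert $1=k_c+(1-k_c)$ for every cell $c\ne c_1$. Group the terms by the connected cluster $S$ formed by $c_1$ and cells carrying $1-k_c$. With $\partial S$ the set of cells outside $S$ that neighbour it, this gives

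$$
1=\sum_{S\ni c_1}k_S,\qquad k_S=\prod_{c\in S\setminus\{c_1\}}(1-k_c)\prod_{c\in\partial S}k_c .
\tag{5}
$$

**Lemma 4.** *There is an absolute constant $A\ge64$ such that, for $\mu_\downarrow\le-A\ell^{-2}$ and either type of insertion,*

$$
|[\![k_S]\!]|\le C\,Z\,(80e^3)^{-|S|}.
\tag{6}
$$

*Proof.* *Step 1: marked cells.* Mark cells of $S$ so that, within each slice, the sets $Q^+$ of the marked cells are disjoint from one another and from those of $c_1,c_2$. Each choice excludes at most $5^3$ cells, so we can mark at least $|S|/125-2$ cells.

Expand all unmarked factors $1-k_c$. This produces at most $2^{|S|}$ terms, in which those cells contribute only exclusions and nonnegative potentials.

For a marked cell put $w_s=-\partial_sV_s=2\cdot10^3\,r_s^{-3}1_{\{r_s<\varrho\}}$ and use

$$
1-k_c=\int_0^\varrho\!ds\int_I\!dt\;d\Gamma_\downarrow(w_s)(t)\,e^{-\int_Id\Gamma_\downarrow(V_s)}+(1-\mathbb 1_c)\,e^{-\int_Id\Gamma_\downarrow(V_0)} .
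$$

Split $1-\mathbb 1_c$ according to the first visit to $Q$. Each marked cell then carries a potential $V_s$ throughout $I$ and exactly one insertion $B$, of one of three kinds:

- **(a)** $B=d\Gamma_\downarrow(w_s)$, integrated over $s$ and $t$.
- **(b)** The projector onto $N_\downarrow(Q)\ge1$ at the start of $I$, with $s=0$.
- **(c)** The operator $B=\sum c^\dagger_{y\downarrow}c_{x\downarrow}$, summed over $x\sim y$ with $x\notin Q$ and $y\in Q$. Here $s=0$, the time $t$ is integrated over $I$, and $Q$ is kept empty before $t$.

*Step 2: smallness of the insertions.* For a constant $F\ge1$, to be chosen below, define

$$
f_s=F\min\big(1,[2-d/\varrho]_+\big)+3\,[\ln(\varrho/r_s)]_+ .
$$

This function is nonnegative and vanishes for $d\ge\ell$. Each $B$ commutes with $d\Gamma_\downarrow(f_s)$. In case (c) this is because $f_0=F+3\ln\varrho$ is constant on $\{d\le1\}$.

For numbers $f_i\ge1$ we have $\sum_ie^{f_i}\le\prod_ie^{f_i}$. Applying this to the occupied sites on which $B$ acts gives

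$$
\big\|B\,e^{-d\Gamma_\downarrow(f_s)}\big\|\le
\begin{cases}
2\cdot10^3\,\varrho^{-3}e^{-F}&\text{(a)},\\
e^{-F}&\text{(b)},\\
6\,\varrho^{-3}e^{-F}&\text{(c)}.
\end{cases}
\tag{7}
$$

In case (c) we also used that the one-particle hopping operator has norm at most 6. Since $\tau\le8\varrho^2$, the integrals of these bounds add up to at most $\delta=Ce^{-F}$, independently of $\ell$.

For an insertion of type (ii), treat $c_1$ as one more marked cell, with $s=\varrho$ and $B=N_\downarrow(Q_1)$. The corresponding norm is at most one.

*Step 3: generating the factors in (7).* We use a time-dependent version of the Combes-Thomas transformation [17]. In a marked cell with $I=[t_-,t_+)$, set $\lambda(t)=(t-t_-)/\tau$ before the insertion and $\lambda(t)=(t-t_+)/\tau$ after it. Conjugate the evolution by $\exp[\lambda(t)\,d\Gamma_\downarrow(f_s)]$.

The trace is unchanged, because $\lambda$ vanishes at both ends of $I$. At the insertion $\lambda$ jumps by $-1$, which replaces $B$ by $Be^{-d\Gamma_\downarrow(f_s)}$. By the choice of marked cells, no other insertion is affected.

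The generator acquires the term $-d\Gamma_\downarrow(f_s)/\tau$. In its Hermitian part, the $\downarrow$ hopping across a bond $xy$ is multiplied by $\cosh\big(\lambda[f_s(x)-f_s(y)]\big)$. Now $|\lambda|\le1$ and $c_x^\dagger c_y+c_y^\dagger c_x\le n_x+n_y$. Hence the Hermitian part is lowered by at most $d\Gamma_\downarrow(v)$, where

$$
v(x)=\frac{f_s(x)}\tau+\sum_{y\sim x}\big[\cosh(f_s(x)-f_s(y))-1\big].
$$

Across a bond the two terms of $f_s$ change by at most $a=F/\varrho$ and $b=\min(3\ln2,\,6/r_s(x))$. Convexity gives

$$
\cosh(a+b)-1\le\sinh^2a+\sinh^2b\le\varrho^{-2}\sinh^2F+144\,r_s^{-2}.
$$

Also $f_s/\tau\le F\ell^{-2}+r_s^{-2}$, and $v$ vanishes outside $Q^+$. Since $6\cdot144+1<10^3$, we obtain

$$
v\le V_s+A\ell^{-2}1_{Q^+},\qquad A=24\sinh^2F+F+4000 .
\tag{8}
$$

The barrier of the cell thus cancels the singular part of $v$.

*Step 4: Hölder's inequality.* Let $X_t$ be the union of the blocks of $S$ in the slice containing $t$. Every block of $X_t^+\setminus X_t$ belongs to a cell of $\partial S$, so it contains no $\downarrow$ particle.

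By (8), the Hermitian part of the generator is bounded below by a compression of the operator $H_{X_t}$ of Lemma 3, with $\gamma=A\ell^{-2}$. Lemmas 2 and 3, together with $\tau\le2\ell^2$, give for $\delta\le1$

$$
|[\![k_S]\!]|\le Z\,2^{|S|}\,e^{2C_0|S|}\,\delta^{|S|/125-2}.
$$

The constant $C_0$ does not depend on $F$. We may therefore fix $F$ so large that $2e^{2C_0}\delta^{1/125}\le(80e^3)^{-1}$. This fixes $A$ and proves (6). ∎

## V. Results

### A. Fixed chemical potentials

**Theorem 1.** *Let $0\le g\le g_c$, and suppose that for a power of two $\ell\ge2$*

$$
\max(\mu_\uparrow,T)\le\ell^{-2},\qquad\mu_\downarrow\le-A\ell^{-2}.
$$

*Then for all large $L$ and all $t,t'$,*

$$
|G_2(xt;x't')|\le Ce^{-|x-x'|/\ell},\qquad\langle n_{x\downarrow}\rangle\le C\ell^{-3}e^{-\beta/\ell^2}.
\tag{9}
$$

*The first bound holds for any two operators of type (i) acting in the blocks of $x$ and $x'$.*

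*Proof.* Consider a history with $k_S\ne0$, and let $N_S(t)$ be its number of $\downarrow$ particles in $X_t$.

A jump cannot change $N_S$, since the particle would have to visit a cell of $\partial S$. Nor can $N_S$ change at the boundary between two slices. Indeed, a block that belongs to $S$ on only one side belongs to $\partial S$ on the other, and is therefore empty at that moment. So $N_S$ changes only at insertions inside $S$.

In case (i), $O_1$ changes $N_S$. Periodicity in time then forces $c_2\in S$, and hence $|S|\ge|x-x'|/\ell$.

In case (ii), $N_S$ is constant, and it is positive on every contributing history. Thus $S$ meets every slice, and $|S|\ge n\ge\beta/(2\ell^2)$.

In a graph of degree at most 80 there are at most $(80e)^j$ connected sets of size $j$ through a given vertex. By (5) and (6), the clusters with $|S|\ge j_0$ contribute at most $CZe^{-2j_0}$. Both bounds follow, the second because $\langle N_\downarrow(Q_1)\rangle=\ell^3\langle n_{x\downarrow}\rangle$. ∎

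The theorem places no lower limit on $T$, so the majority species may be arbitrarily degenerate. It also covers extended pairs of any orbital symmetry, after splitting them into blocks, and pairs of two minority particles.

### B. Fixed densities

Let $p(\mu_\uparrow,\mu_\downarrow)=\lim_L TL^{-3}\ln Z$ be the pressure, a convex function. We take the fillings $(\nu_\uparrow,\nu_\downarrow)$ to be any subgradient of $p$, so that points of phase coexistence are included. Label the spins so that $\mu_\uparrow\ge\mu_\downarrow$ and $\nu_\uparrow\ge\nu_\downarrow$, and put

$$
\nu=\nu_\uparrow+\nu_\downarrow,\qquad\varepsilon_F=(3\pi^2\nu)^{2/3},\qquad h=\frac{\mu_\uparrow-\mu_\downarrow}{\varepsilon_F},\qquad P=\frac{\nu_\uparrow-\nu_\downarrow}{\nu}.
$$

**Theorem 2.** *There are absolute constants $\nu_0,h_*,C_*>0$ with the following property. For $0\le g\le g_c$, $\nu\le\nu_0$ and $0<T\le1/4$, the gas is normal whenever*

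$$
h>h_*\qquad\text{or}\qquad T>\frac{C_*\,\varepsilon_F}{\ln[2/(1-P)]}.
\tag{10}
$$

*The decay length of $G_2$ is then at most $C\nu^{-1/3}$.*

*Proof.* Let $p_0(\mu)$ be the pressure of one free species. The interaction is attractive, so $p\ge p_0(\mu_\uparrow)+p_0(\mu_\downarrow)$. From now on constants may depend on the fixed number $A$.

*Total density.* Put $\kappa^2=\max(\mu_\uparrow,T)$ and suppose first that $\kappa\le1/2$. Choose $\ell$ with $\kappa\le\ell^{-1}<2\kappa$. For every real $u$, Lemma 1 gives

$$
p(\mu_\uparrow+u\ell^{-2},\mu_\downarrow+u\ell^{-2})\le Ce^u\kappa^5 .
$$

Taking $u=1$ and using convexity and $p\ge0$, we get $\nu\le C\kappa^3$. In particular $\ell\le C\nu^{-1/3}$.

If $\mu_\uparrow\ge-4A\kappa^2$, then $p\ge p_0(\mu_\uparrow)\ge c\kappa^5$, since either $\mu_\uparrow$ or $T$ equals $\kappa^2$. Taking for $u$ a sufficiently negative constant and using convexity again gives

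$$
\nu\ge c\kappa^3\qquad\text{if }\mu_\uparrow\ge-4A\kappa^2 .
\tag{11}
$$

The filling does not decrease when both chemical potentials are raised equally. Applying (11) at $\mu_\uparrow=1/4$ shows that $\mu_\uparrow>1/4$ implies $\nu\ge c/8$. We choose $\nu_0$ below this value, so that $\kappa\le1/2$ does hold.

*Imbalance.* Suppose that Theorem 1 does not apply with this $\ell$. Then $\mu_\uparrow\ge\mu_\downarrow>-4A\kappa^2$. By (11), $\kappa^2\le C\varepsilon_F$, and therefore

$$
\mu_\uparrow-\mu_\downarrow\le(4A+1)\kappa^2\le h_*\varepsilon_F
$$

for a suitable absolute constant $h_*$.

*Polarisation.* Under the same supposition, consider the excess pressure $q(\mu)=p(\mu_\uparrow,\mu)-p_0(\mu_\uparrow)$. It satisfies

$$
q(\mu_\downarrow)\ge p_0(-4A\kappa^2)\ge cT^{5/2}e^{-4A\beta\kappa^2}.
\tag{12}
$$

We claim that

$$
q(-u)\le CT^{5/2}e^{-\beta u/(8A)}\qquad\text{for }u\ge4A\kappa^2 .
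\tag{13}
$$

For $u\ge A/4\ge16$, the interaction is at least $-gN_\downarrow$ with $g<8$. Hence

$$
q(-u)\le p_0(g-u)\le Te^{-\beta u/2}\le CT^{5/2}e^{-\beta u/4}.
$$

For $4A\kappa^2\le u\le A/4$, apply Theorem 1 at $\mu_\downarrow=-u$, with a length $\ell'$ satisfying $u/(4A)<\ell'^{-2}\le u/A$. The minority filling there is at most $Cu^{3/2}e^{-\beta u/(4A)}$. Integrating this from $u$ to $A/4$ and adding $q(-A/4)$ proves (13).

Since $\beta\kappa^2\ge1$, (12) and (13) give an absolute constant $M>4A$ with $q(-M\kappa^2)\le q(\mu_\downarrow)/2$. By convexity and $\mu_\downarrow\le\kappa^2$,

$$
\nu_\downarrow\ge\frac{q(\mu_\downarrow)}{2(M+1)\kappa^2}.
$$

Combining this with (12) and $\nu\le C\kappa^3$ yields

$$
1-P=\frac{2\nu_\downarrow}\nu\ge c\,(\beta\kappa^2)^{-5/2}e^{-4A\beta\kappa^2}.
$$

Thus $\ln[2/(1-P)]\le C\beta\kappa^2\le C_*\beta\varepsilon_F$.

Both conditions in (10) therefore fail whenever Theorem 1 does not apply, which proves the theorem. ∎

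The continuum limit is $\nu\to0$ at fixed $T/\varepsilon_F$ and fixed $h$ or $P$, and it eventually satisfies the hypotheses. The constants do not depend on $\nu$, and the decay length stays bounded in units of the interparticle spacing. Defining $T_c$ as the supremum of the temperatures at which the gas is not normal, we obtain at unitarity

$$
T_c(h)=0\quad\text{for }h>h_*,\qquad\qquad\frac{T_c(P)}{\varepsilon_F}\le\frac{C_*}{\ln[2/(1-P)]}.
\tag{14}
$$

The data of [3] are compatible with a constant $T_c$ for $h\lesssim0.2$. Equation (14) shows that this behaviour must end at a finite imbalance. It uses no fit ansatz and no assumption that $T_c(h)$ is analytic or monotonic. The phase diagrams of [7–9] remain far more precise, but those obtained theoretically rest on truncations, whereas (14) is a property of the Hamiltonian itself.

## VI. Summary and conclusion

We have proved that the superfluid region of the unitary Fermi gas is bounded in both temperature and imbalance, uniformly in the continuum limit. Above a finite Pauli limit $h_*$, pair correlations decay exponentially at every temperature. At fixed polarisation, $T_c/\varepsilon_F$ tends to zero as $P\to1$. The proof rests on a local free-energy bound inside a gapless Fermi sea (Lemma 3) and on a way of confining minority world lines at a cost independent of the lattice spacing (Lemma 4).

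The constants produced by the proof are very large, so it does not locate the physical critical field. As $T\to0$, the region it covers lies within the fully polarised phase. The argument also leaves open pairing between two majority particles, which does not change $N_\downarrow$. A proof that the partially polarised gas is normal at zero temperature would require control of a minority Fermi surface.
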